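\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{Boundary scaling limits of Green functions for fractional Laplacians of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
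\thanks{\textit{MSC2020}: \textit{Primary:} 35J08, 35B50, 35R11; \textit{Secondary:} 31B30, 35J40, 46E22.}

\begin{document}

\begin{abstract}
We compute the limit as $s\to\infty$ of the Dirichlet Green function of $\Ds$ at distance $1/s$ from a twice differentiable boundary point of an arbitrary bounded open set. The limit is explicit. It depends only on the second fundamental form and on the largest inscribed ball at that point, and it changes sign unless this ball osculates the boundary. As a consequence, for every convex or $C^{1,1}$ set we decide whether the weak maximum principle holds at each sufficiently large order, integer or not.
\end{abstract}

\maketitle

\section{Introduction}

For $s>0$, the operator $\Ds$ is the Fourier multiplier with symbol $|\xi|^{2s}$. It is a polyharmonic operator when $s$ is an integer, and it is nonlocal otherwise. On a bounded open set $\Omega\subset\R^n$, $n\geq2$, the Dirichlet problem
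\begin{align}\label{problem}
\Ds u=f\quad\text{in }\Omega,\qquad u\in\cH^s_0(\Omega),
\end{align}
has a unique weak solution for every $f\in L^2(\Omega)$. We write $G_{s,\Omega}$ for its Green function, and we say that the \textit{weak maximum principle} holds if
\begin{align}\label{wmp}
f\geq0\qquad\Longrightarrow\qquad u\geq0.
\end{align}
This is always the case for $s\leq1$. For $s>1$ the answer depends on the shape of $\Omega$. The classification of the domains satisfying~\eqref{wmp} is an old open problem, see~\cite[Section~1.2]{ggs} and~\cite[Section~1]{ajs-ellipse}.

The basic positive result is Boggio's formula~\cite{boggio} for the ball, which was extended to all real orders in~\cite{dg,ajs-boggio}. Positivity survives small smooth deformations of the ball, for every integer $s$ when $n=2$~\cite{gs} and for $s=2$ in any dimension~\cite{gr}. Boggio and Hadamard expected it to hold for the bilaplacian on all convex planar domains, but it fails on a strip~\cite{duffin} and on eccentric ellipses~\cite{garabedian,st}. Further counterexamples come from cones~\cite{kkm}, and from ellipses when $s=3$~\cite{sweers}.

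At fractional orders the behaviour also depends on the sign of $\sin(\pi s)$. If it is negative, \eqref{wmp} fails on two disjoint balls~\cite{ajs-maxprinc} and on thin dumbbells. If it is positive, \eqref{wmp} holds on two equal balls which are far enough apart; see~\cite[Theorems~1.10 and~1.11]{ajs-repr}. Thin ellipsoids are counterexamples for $1<s<\sqrt3+3/2$~\cite{ajs-ellipse}.

In all these counterexamples the order is fixed first and the domain is adapted to it. Here we fix the domain and let the order grow. This regime was studied for eigenvalues in~\cite{bf}. It is also the one relevant to the question of whether any domain other than a ball has positive Green functions of all integer orders, which, as far as we know, goes back to Hayman and Korenblum~\cite{hk}. Our aim is to describe $G_{s,\Omega}$ at each individual large order. We prove the following.
\begin{itemize}
\item The Green function has an explicit boundary scaling limit, see Theorem~\ref{thm:limit}. Suppose that near $0\in\partial\Omega$ the set $\Omega$ is $\{x_n>\frac12Ax'\cdot x'+o(|x|^2)\}$, and let $1/\mu$ be the radius of the largest ball in $\Omega$ touching $0$. After multiplication by explicit positive weights, $G_{s,\Omega}\big((y,t)/s,(z,\tau)/s\big)$ converges to
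\begin{align}\label{intro-limit}
\frac{1}{(2\pi)^{n-1}(t+\tau)}\int_{\R^{n-1}}e^{i\xi\cdot(y-z)-(t+\tau)\Phi(\xi)}\;d\xi,
\end{align}
where
\[
\Phi(\xi)=\max_{|v|\leq1}\Big(\xi\cdot v+\frac12Av\cdot v+\frac\mu2\big(1-|v|^2\big)\Big).
\]
Nothing is assumed on the rest of $\partial\Omega$, which enters only through the number $\mu$.
\item The kernel~\eqref{intro-limit} changes sign unless $A=\mu I$. Hence a single boundary point with $A\neq\mu I$ makes~\eqref{wmp} fail for \textit{every} real $s\geq s_0$. The negative values occur at distance $O(1/s)$ from that point, and they are comparable to the values on the diagonal, see Theorem~\ref{thm:sign}.
\item The classification problem has a complete answer at large orders for a class of sets containing all convex and all $C^{1,1}$ ones, see Theorem~\ref{thm:class}. For $s\geq s_0(\Omega)$, property~\eqref{wmp} holds if and only if either $\Omega$ is a ball, or all components of $\Omega$ are balls and $\sin(\pi s)\geq0$.
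\end{itemize}

The starting point of the proof is that Boggio's formula converges, at scale $1/s$, to the Szeg\H o kernel of the tube over the light cone. Changing the ball multiplies the corresponding Hardy space by an explicit function with unimodular boundary values. The balls inside $\Omega$ therefore generate a subspace of the limit of $\cH^s_0(\Omega)$, and the balls outside $\Omega$ determine a space containing this limit. The two do not coincide at first. We close the gap by an anisotropic dilation and a M\"obius transformation. The argument uses compactness and does not give a value for $s_0$.

\section{Notation and preliminary facts}

Throughout, $n\geq2$, $x=(x',x_n)\in\R^{n-1}\times\R$, and $B_r$ is the open ball of radius $r$ centred at $0$. For a symmetric matrix $A$ we write $A[y]=Ay\cdot y$, and $\kappa-A$ stands for $\kappa I-A$. With $\cF$ the unitary Fourier transform, the energy of real-valued functions is
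\[
\cE_s(u,v)=\int_{\R^n}|\xi|^{2s}\,\cF u\,\overline{\cF v}\;d\xi,\qquad\cE_s(u)=\cE_s(u,u).
\]
For $\Omega$ open and bounded, $\cH^s_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $H^s(\R^n)$, with scalar product $\cE_s$. If $\Omega$ is Lipschitz, it consists of all the functions in $H^s(\R^n)$ vanishing outside $\Omega$. The solution of~\eqref{problem} is the unique minimizer of $\frac12\cE_s(u)-\int fu$ in this space.

For $s>n/2$, convergence in $\cH^s_0(\Omega)$ implies uniform convergence, and the Green function is the reproducing kernel:
\[
\cE_s\big(u,G_{s,\Omega}(\cdot,x)\big)=u(x)\qquad\text{for }u\in\cH^s_0(\Omega),\ x\in\Omega.
\]
It is continuous, and~\eqref{wmp} is equivalent to $G_{s,\Omega}\geq0$.

We use three known facts. The first one is conformal invariance. Let $\iota(x)=x/|x|^2$. By~\cite{dg} or~\cite[Proposition~1.6]{adfjs},
\[
\Ds\big(|x|^{2s-n}\,u\circ\iota\big)=|x|^{-2s-n}\,\big(\Ds u\big)\circ\iota
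\quad\text{in }\R^n\setminus\{0\},\qquad u\in C^\infty_c(\R^n\setminus\{0\}).
\]
A M\"obius map $\psi$ with pole $b\in\R^n$ is the composition of a translation, of $\iota$, and of a similarity. Hence, if $|\psi'|$ denotes its conformal factor,
\begin{align}\label{moebius}
\cE_s(\widetilde u)=\cE_s(u)\qquad\text{whenever }u\in C^\infty_c(\R^n\setminus\{b\})\ \text{ and }\ \widetilde u\circ\psi=|\psi'|^{s-n/2}u.
\end{align}

The second one is Boggio's formula. We call $D$ \textit{round} if $D=\{\ell_D>0\}$ with
\[
\ell_D(x)=\pm\frac{R^2-|x-x_0|^2}{2R},
\]
that is, if $D$ is a ball or the exterior of a ball. For $s>n/2$ and $x,y\in D$ set
\begin{align}\label{boggio}
G_{s,D}(x,y)=\frac{\gamma_n}{\Gamma(s)^2}\int_0^1\frac{\ell_D(x)^s\,\ell_D(y)^s\,\eta^{s-1}}{\big(|x-y|^2+4\eta\,\ell_D(x)\ell_D(y)\big)^{n/2}}\;d\eta,
\qquad\gamma_n=\frac{\Gamma(n/2)}{\pi^{n/2}}.
\end{align}
If $D$ is a ball, this is its Green function. The same is true off the diagonal for all $s>0$, so that~\eqref{wmp} always holds in balls; see~\cite[Theorem~1]{dg} and~\cite[Theorem~1.1]{ajs-boggio}. For every round $D$ and $s>n/2$ we have
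\begin{align}\label{cs}
\Big(\sum_i\alpha_iu(x_i)\Big)^2\leq\cE_s(u)\sum_{i,k}\alpha_i\alpha_k\,G_{s,D}(x_i,x_k)
\qquad\text{for }u\in C^\infty_c(D),\ x_i\in D,\ \alpha_i\in\R,
\end{align}
the sums being finite. For balls this is the Cauchy-Schwarz inequality. For $D=\R^n\setminus\overline{B_1}$ it follows from~\eqref{moebius} and the identity $G_{s,D}(x,y)=(|x||y|)^{2s-n}G_{s,B_1}(\iota x,\iota y)$. The remaining cases follow by translation and scaling.

The third one concerns $u,v\in H^s(\R^n)$ with disjoint compact supports. There is $c_{n,s}>0$ such that
\begin{align}\label{disjoint}
\cE_s(u,v)=-c_{n,s}\sin(\pi s)\int_{\R^n}\int_{\R^n}\frac{u(x)\,v(y)}{|x-y|^{n+2s}}\;dx\;dy,
\end{align}
see~\cite[Lemma~4.4]{ajs-maxprinc} and~\cite[Section~2]{aj}. For integer $s$ both sides vanish.

Our regularity assumption involves one boundary point only.

\begin{definition}\label{def:point}
Let $\Omega\subset\R^n$ be open. We say that $\partial\Omega$ is \textit{twice differentiable at $0$, with matrix $A$}, if $A$ is a symmetric $(n-1)\times(n-1)$ matrix and for every $\eps>0$ there is $r=r(\eps)>0$ such that
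\begin{align}\label{sandwich}
\Big\{x\in B_r:x_n>\tfrac12A[x']+\eps|x|^2\Big\}\ \subset\ \Omega\cap B_r\ \subset\ \Big\{x_n>\tfrac12A[x']-\eps|x|^2\Big\}.
\end{align}
If moreover $\Omega$ is bounded, we set
\begin{align}\label{mu}
\mu=\sup\Big\{\frac{2b_n}{|b|^2}:\ b\in\R^n\setminus\Omega,\ b\neq0\Big\},
\end{align}
and we call the point \textit{spherical} if $A=\mu I$. These notions are carried over to other boundary points and normal directions by rigid motions.
\end{definition}

We have $\mu>0$ because $\Omega$ is bounded. The first inclusion in~\eqref{sandwich} gives $\mu<\infty$ and the second one gives $A\leq\mu I$. The set $\{x_n>\frac\mu2|x|^2\}$, a ball of radius $1/\mu$, is the largest ball in $\Omega$ having $0$ on its boundary.

\section{A family of Hardy spaces}\label{sec:hardy}

Let $\C_+=\{w:\operatorname{Re}w>0\}$ and let $H^2$ be the Hardy space of $\C_+$, made of the Laplace transforms of the functions in $L^2(0,\infty)$. Taking boundary values, we regard $H^2$ as a closed subspace of $L^2(i\R)$. It is invariant under multiplication by bounded holomorphic functions, such as $e^{-mw-c/w}$ with $m,c\geq0$.

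Let $\cL$ be the space of the functions $U(y,i\sigma)$ on $\R^{n-1}\times i\R$ with
\[
\|U\|^2=\frac1{2\pi}\int_{\R^n}|U(y,i\sigma)|^2\;dy\;d\sigma<\infty.
\]
By Plancherel's theorem, a unitary map $U\mapsto\widehat U$ from $\cL$ onto $L^2(\R^n)$ is defined by
\begin{align}\label{laplace}
U(y,w)=(2\pi)^{-\frac{n-1}2}\int_{\R^n}e^{i\xi\cdot y-\lambda w}\,\widehat U(\xi,\lambda)\;d\xi\;d\lambda,\qquad w=i\sigma.
\end{align}
For a continuous $\Psi:\R^{n-1}\to\R$ we set
\[
\cM(\Psi)=\big\{U\in\cL:\ \widehat U=0\text{ a.e. in }\{\lambda<\Psi(\xi)\}\big\}.
\]

Suppose that $\Psi(\xi)\geq|\xi|-C$ and $U\in\cM(\Psi)$. Then~\eqref{laplace} converges absolutely for $w\in\C_+$. It defines a continuous function, holomorphic in $w$, whose limit as $\operatorname{Re}w\downarrow0$ is $U$ almost everywhere. This extension is determined by its restriction to $\R^n_+=\{(y,t):t>0\}$, and we use the same letter for the three objects. In this way $\cM(\Psi)$ is a Hilbert space of functions on $\R^n_+$, with reproducing kernel
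\begin{align}\label{kernel}
K_\Psi(X,Z)=\frac{1}{(2\pi)^{n-1}(t+\tau)}\int_{\R^{n-1}}e^{i\xi\cdot(y-z)-(t+\tau)\Psi(\xi)}\;d\xi,\qquad X=(y,t),\ Z=(z,\tau).
\end{align}
If $U$ is real on $\R^n_+$, then $U(y,\overline w)=\overline{U(y,w)}$. The scalar product of two such functions is therefore real.

The space $\cS=\cM(|\cdot|)$ is the Hardy space of the tube over the light cone, see~\cite[Chapter~III]{sw}. By the formula for the Poisson kernel of a half-space, its reproducing kernel is
\[
S(X,Z)=\frac{\gamma_n}{\big(|y-z|^2+(t+\tau)^2\big)^{n/2}}.
\]

We now fix a symmetric matrix $A$. For $\kappa,c\in\R$ and $a,v\in\R^{n-1}$ we define
\begin{align}
m_\kappa(v)&=\frac12A[v]+\frac\kappa2\big(1-|v|^2\big),\qquad
\Phi_\kappa(\xi)=\max_{|v|\leq1}\big(\xi\cdot v+m_\kappa(v)\big),\label{Phi}\\
\Theta_{\kappa,a,c}(y,w)&=\exp\Big(-\frac{\kappa w}2-\frac{(\kappa-A)[y-a]+2c}{2w}\Big).\label{Theta}
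\end{align}
The function $\Phi_\kappa$ is even, it satisfies $\Phi_\kappa(\xi)\geq|\xi|-\frac12\|A\|$, and
\begin{align}\label{monotone}
\Phi_\kappa\leq\Phi_{\kappa'}\leq\Phi_\kappa+\frac{\kappa'-\kappa}2\qquad\text{for }\kappa\leq\kappa'.
\end{align}
Since $\Theta=\Theta_{\kappa,a,c}$ has modulus one for $w\in i\R\setminus\{0\}$, multiplication by $\Theta$ is an isometry of $\cL$.

\begin{remark}\label{rem:consistent}
Let $V\in\cS$ and suppose that the boundary values of $\Theta V$ form an element $U$ of some $\cM(\Phi_{\kappa'})$. Then $U=\Theta V$ also on $\R^n_+$. Indeed, for almost every $y$, both $U(y,\cdot)$ and $(\Theta V)(y,\cdot)$ belong to $H^2$ after multiplication by $e^{-m(w+1/w)}$ with $m$ large, and they have the same boundary values.
\end{remark}

We detect the support of $\widehat U$ through the slices
\[
U_{y,v}(i\sigma)=U(y+\sigma v,i\sigma),\qquad y,v\in\R^{n-1}.
\]

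\begin{lemma}\label{lem:slice}
Let $U\in\cL$, $v\in\R^{n-1}$, and $m\in\R$. Then $\widehat U=0$ a.e.\ in $\{\lambda<\xi\cdot v+m\}$ if and only if $U_{y,v}\in e^{-mw}H^2$ for almost every $y$. Moreover,
\begin{align}\label{theta-slice}
(\Theta_{\kappa,a,c})_{y,v}(w)=\zeta\exp\Big(-m_\kappa(v)\,w-\frac{(\kappa-A)[y-a]+2c}{2w}\Big),
\end{align}
where $|\zeta|=1$ and $\zeta$ does not depend on $w$.
\end{lemma}
\begin{proof}
The function $(y,i\sigma)\mapsto U_{y,v}(i\sigma)$ belongs to $\cL$ and its transform is $\widehat U(\xi,\lambda+\xi\cdot v)$. The first claim follows by inverting the Fourier transform in $\xi$ only. For the second one, write $\sigma=-iw$ and expand
\[
(\kappa-A)[y-a-iwv]=(\kappa-A)[y-a]-2iw\,(\kappa-A)(y-a)\cdot v-w^2(\kappa-A)[v].
\]
Since $m_\kappa(v)=\frac\kappa2-\frac12(\kappa-A)[v]$, we get~\eqref{theta-slice} with $\zeta=e^{i(\kappa-A)(y-a)\cdot v}$.
\end{proof}

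The next two propositions will be applied to exterior and to interior balls, respectively.

\begin{proposition}\label{prop:intersection}
Let $\kappa\in\R$ and let $U$ be a function on $\R^n_+$ such that $U/\Theta_{\kappa,a,c}\in\cS$ for all $a\in\R^{n-1}$ and $c<0$. Then $U\in\cM(\Phi_\kappa)$, and $\|U\|=\|U/\Theta_{\kappa,a,c}\|$ for all such $a$ and $c$.
\end{proposition}
\begin{proof}
Each factorization $U=\Theta_{\kappa,a,c}V$ with $V\in\cS$ extends $U$ holomorphically in $w$. By the identity theorem these extensions agree. Hence $U$ has well-defined boundary values in $\cL$, with the stated norm.

Fix $|v|\leq1$. Since $\xi\cdot v\leq|\xi|$, Lemma~\ref{lem:slice} applies with $m=0$ to the elements of $\cS$. Thus, for almost every $y$ and for all rational $a$ and $c<0$,
\[
\exp\Big(m_\kappa(v)\,w+\frac{(\kappa-A)[y-a]+2c}{2w}\Big)\,U_{y,v}\in H^2.
\]
Let $a\to y$ and $c\to0$. By dominated convergence these functions tend to $e^{m_\kappa(v)w}U_{y,v}$ in $L^2(i\R)$, so the limit belongs to $H^2$. By Lemma~\ref{lem:slice} again, $\widehat U=0$ a.e.\ in $\{\lambda<\xi\cdot v+m_\kappa(v)\}$. We conclude by letting $v$ run through a countable dense subset of the unit ball and by using Remark~\ref{rem:consistent}.
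\end{proof}

\begin{proposition}\label{prop:span}
Let $A\leq\mu I$. The spaces $\Theta_{\kappa,a,c}\,\cS$ with $\kappa>\mu$, $a\in\R^{n-1}$, and $c>0$ are contained in $\cM(\Phi_\mu)$, and their linear span is dense in it.
\end{proposition}
\begin{proof}
For such parameters and $|v|\leq1$ we have $m_\kappa(v)\geq m_\mu(v)$ and $(\kappa-A)[y-a]+2c>0$. So the function in~\eqref{theta-slice} is $e^{-m_\mu(v)w}$ times a bounded holomorphic function, and the inclusion follows from Lemma~\ref{lem:slice}.

Let $\cN$ be the closed span. Letting $c\downarrow0$, we see that it contains $\Theta_{\kappa,0,0}\,\cS$ for $\kappa>\mu$. It is invariant under translations in $y$, hence under convolution in $y$ with integrable functions.

Fix $\kappa>\mu$ and set
\[
\Psi_\kappa(\xi)=\frac\kappa2+\frac12(\kappa-A)^{-1}[\xi].
\]
For $w\in i\R\setminus\{0\}$, the distributional Fourier transform of the Gaussian $\Theta_{\kappa,0,0}(\cdot,w)$ is
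\[
\det(\kappa-A)^{-1/2}\,w^{\frac{n-1}2}\,e^{-w\Psi_\kappa(\xi)}.
\]
Take $f\in C^\infty_c(0,\infty)$, with Laplace transform $g$. Take also $\chi\in C^\infty_c(\R^{n-1})$, supported in the unit ball and with integral one. For $0<\eps<\min\operatorname{supp}f$, the function
\[
V_\eps(y,w)=(w+\eps)^{-\frac{n-1}2}\,g(w)\int_{\R^{n-1}}e^{i\eps\eta\cdot y}\chi(\eta)\;d\eta
\]
belongs to $\cS$, because $\widehat{V_\eps}$ is supported in $\{|\xi|\leq\eps\leq\lambda\}$. We multiply it by $\Theta_{\kappa,0,0}$ and convolve in $y$. This shows that, for every $\phi\in C^\infty_c(\R^{n-1})$, the space $\cN$ contains the function whose Fourier transform in $y$ is
\[
\phi(\xi)\,g(w)\Big(\frac w{w+\eps}\Big)^{\frac{n-1}2}\int_{\R^{n-1}}e^{-w\Psi_\kappa(\xi-\eps\eta)}\chi(\eta)\;d\eta,\qquad w\in i\R.
\]
This expression is bounded by $C|\phi(\xi)g(w)|$, so it converges in $L^2$ to $\phi(\xi)g(w)e^{-w\Psi_\kappa(\xi)}$ as $\eps\downarrow0$. Therefore $\cN$ contains every $U$ with $\widehat U(\xi,\lambda)=\phi(\xi)f(\lambda-\Psi_\kappa(\xi))$, and so $\cM(\Psi_\kappa)\subset\cN$.

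It only remains to check that $\inf_{\kappa>\mu}\Psi_\kappa\leq\Phi_\mu$. By continuity the infimum may be taken over rational $\kappa$, so this inequality forces any element of $\cM(\Phi_\mu)$ orthogonal to $\cN$ to vanish. Fix $\xi$ and put $v_\kappa=(\kappa-A)^{-1}\xi$, so that
\[
\Psi_\kappa(\xi)=\xi\cdot v_\kappa+m_\kappa(v_\kappa).
\]
If $|v_\kappa|=1$ for some $\kappa>\mu$, then $m_\kappa(v_\kappa)=m_\mu(v_\kappa)$ and $\Psi_\kappa(\xi)\leq\Phi_\mu(\xi)$. Otherwise $|v_\kappa|<1$ for all $\kappa>\mu$, because $v_\kappa$ is continuous in $\kappa$ and tends to $0$ at infinity. In this case $\Psi_\kappa(\xi)\leq\Phi_\kappa(\xi)$, and we let $\kappa\downarrow\mu$ using~\eqref{monotone}.
\end{proof}

\begin{proposition}\label{prop:sign}
Let $A\leq\mu I$ and $K=K_{\Phi_\mu}$. If $A=\mu I$, then
\[
K(X,Z)=e^{-\mu(t+\tau)/2}\,S(X,Z)>0.
\]
Otherwise, for all $t,\tau>0$, the function $y\mapsto K\big((y,t),(0,\tau)\big)$ takes negative values.
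\end{proposition}
\begin{proof}
If $A=\mu I$, then $\Phi_\mu(\xi)=|\xi|+\mu/2$. Otherwise $\mu-A$ has a unit eigenvector $e$ with eigenvalue $\delta>0$. Since $\mu-A\geq0$, the maximum defining $\Phi_\mu(re)$ is attained at a multiple of $e$, and
\begin{align}\label{huber}
\Phi_\mu(re)=\frac\mu2+\begin{cases}r^2/(2\delta)&\text{for }|r|\leq\delta,\\ |r|-\delta/2&\text{for }|r|\geq\delta.\end{cases}
\end{align}
Let $p(y)=(t+\tau)K((y,t),(0,\tau))$, which is real because $\Phi_\mu$ is even, and suppose that $p\geq0$. By~\eqref{kernel}, $\int p(y)e^{-\eps|y|^2}dy\to e^{-(t+\tau)\Phi_\mu(0)}$ as $\eps\downarrow0$. So $p$ is integrable and
\[
\varphi(r):=e^{-(t+\tau)\Phi_\mu(re)}=\int_{\R^{n-1}}\cos(r\,e\cdot y)\,p(y)\;dy.
\]
By~\eqref{huber}, $\varphi(0)-\varphi(r)=O(r^2)$, and Fatou's lemma gives $\int(e\cdot y)^2p(y)\,dy<\infty$. Hence $\varphi\in C^2(\R)$. This contradicts~\eqref{huber} at $r=\delta$.
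\end{proof}

\section{The scaling limit of the Green function}

For $X=(y,t)\in\R^n_+$ and a function $u$ on $\R^n$ we define
\begin{align}\label{weight}
\omega_s(X)=\Gamma(s)\,s^{s-\frac{n-1}2}\,t^{-s}\exp\Big(\frac{A[y]}{2t}\Big),\qquad T_su(X)=\omega_s(X)\,u(X/s).
\end{align}
We write $T^A_s$ when the matrix has to be specified.

\subsection{Round domains}

Given $\kappa\neq0$, $a\in\R^{n-1}$, and $c\in\R$, let
\begin{align}\label{Ds}
q(y,t)=\frac12(\kappa-A)[y-a]+\frac\kappa2t^2+c,\qquad
D_s=\Big\{x\in\R^n:x_n>\frac12A[x']+\frac{q(sx)}{s^2}\Big\}.
\end{align}
Note that $\Theta_{\kappa,a,c}(X)=e^{-q(X)/t}$ on $\R^n_+$.

\begin{lemma}\label{lem:round}
For large $s$ the set $D_s$ is round, and the sphere $\partial D_s$ converges to $\{x_n=\frac\kappa2|x|^2\}$ as $s\to\infty$. Moreover, with $\Theta=\Theta_{\kappa,a,c}$,
\[
\omega_s(X)\,\omega_s(Z)\,G_{s,D_s}(X/s,Z/s)\ \longrightarrow\ \Theta(X)\,\Theta(Z)\,S(X,Z)
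\]
locally uniformly in $\R^n_+\times\R^n_+$.
\end{lemma}
\begin{proof}
Completing the square, we get
\[
x_n-\frac12A[x']-\frac{q(sx)}{s^2}=\frac\kappa2\big(R_s^2-|x-x_s|^2\big),\qquad x_s=\frac1\kappa\Big(\frac{(\kappa-A)a}{s},1\Big),
\]
with $\kappa^2R_s^2=1+O(s^{-2})$. This proves the first claim. It also shows that
\[
L_s(X):=s\,\ell_{D_s}(X/s)=t-\frac{A[y]+2q(X)}{2s}+O(s^{-2})
\]
locally uniformly, and therefore $\theta_s(X):=e^{A[y]/(2t)}(L_s(X)/t)^s\to\Theta(X)$. By~\eqref{boggio}, the rescaled Green function equals
\[
\gamma_n\,\theta_s(X)\,\theta_s(Z)\int_0^1\frac{s\,\eta^{s-1}}{\big(|X-Z|^2+4\eta\,L_s(X)L_s(Z)\big)^{n/2}}\;d\eta.
\]
The probability measures $s\eta^{s-1}d\eta$ concentrate at $\eta=1$, and the remaining factor is at most $C\eta^{-n/2}$ on compact sets. Finally, $|X-Z|^2+4t\tau=|y-z|^2+(t+\tau)^2$.
\end{proof}

\subsection{Sequences with bounded energy}

In this subsection $\Omega$ is an open set, possibly unbounded, whose boundary is twice differentiable at $0$ with matrix $A$. We consider sequences
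\begin{align}\label{bounded}
s_j\to\infty,\qquad u_j\in C^\infty_c(\Omega),\qquad\sup_j\cE_{s_j}(u_j)<\infty.
\end{align}

\begin{lemma}\label{lem:compact}
Under~\eqref{bounded}, a subsequence of $T_{s_j}u_j$ converges locally uniformly in $\R^n_+$. If $T_{s_j}u_j\to U$ locally uniformly, then $U\in\cM(\Phi_\kappa)$ for some $\kappa<0$, and $\|U\|^2\leq\liminf_j\cE_{s_j}(u_j)$. In particular,
\begin{align}\label{edge}
\widehat U=0\quad\text{a.e. in }\Big\{\lambda<\xi\cdot e+\frac12A[e]\Big\}\qquad\text{whenever }|e|=1.
\end{align}
\end{lemma}
\begin{proof}
Choose $\kappa<-\|A\|-2$ with $2/|\kappa|<r(1)$. The closed ball $E=\{x_n\leq\frac\kappa2|x|^2\}$ satisfies
\[
E\setminus\{0\}\subset\Big\{x\in B_{r(1)}:x_n<\tfrac12A[x']-|x|^2\Big\},
\]
and the set on the right is open and disjoint from $\Omega$.

Fix $a\in\R^{n-1}$ and $c<0$. We claim that $\Omega\subset D_s$ for large $s$. The polynomial $q$ is negative and its quadratic part is negative definite, so $q(X)\leq-\eps|X|^2$ on $\R^n$ for some $\eps>0$. Hence $x_n\leq\frac12A[x']-\eps|x|^2$ on the closed ball $\R^n\setminus D_s$, and by~\eqref{sandwich} this ball does not meet $\Omega\cap B_{r(\eps)}$. Since it converges to $E$, for large $s$ it does not meet $\Omega\setminus B_{r(\eps)}$ either. The claim is proved.

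Write $U_j=T_{s_j}u_j$, and let $k_j$ be the rescaled kernel of $D_{s_j}$ from Lemma~\ref{lem:round}. For points $X_i$ in a fixed compact subset of $\R^n_+$ and $j$ large, \eqref{cs} gives
\begin{align}\label{cs2}
\Big(\sum_i\alpha_iU_j(X_i)\Big)^2\leq\cE_{s_j}(u_j)\sum_{i,l}\alpha_i\alpha_l\,k_j(X_i,X_l).
\end{align}
In particular,
\[
U_j(X)^2\leq Ck_j(X,X),\qquad|U_j(X)-U_j(Z)|^2\leq C\big(k_j(X,X)-2k_j(X,Z)+k_j(Z,Z)\big).
\]
As $k_j$ converges locally uniformly to a continuous kernel, the first statement follows from the Arzel\`a-Ascoli theorem.

Suppose that $U_j\to U$. Put $V=U/\Theta_{\kappa,a,c}$ and $\Lambda=\liminf_j\cE_{s_j}(u_j)$. Passing to the limit in~\eqref{cs2}, we obtain
\[
\Big(\sum_i\alpha_iV(X_i)\Big)^2\leq\Lambda\sum_{i,l}\alpha_i\alpha_l\,S(X_i,X_l)=\Lambda\,\Big\|\sum_i\alpha_iS(\cdot,X_i)\Big\|^2.
\]
The Riesz theorem in the closed real span of the functions $S(\cdot,X)$ shows that $V\in\cS$ and $\|V\|^2\leq\Lambda$. This holds for all $a$ and all $c<0$, so Proposition~\ref{prop:intersection} applies. Property~\eqref{edge} follows because $m_\kappa(e)=\frac12A[e]$ for $|e|=1$.
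\end{proof}

Property~\eqref{edge} does not depend on the size of the exterior balls. We can therefore apply it to deformations of $\Omega$, and this is how the global quantity $\mu$ appears.

\begin{lemma}\label{lem:improve}
Assume~\eqref{bounded} and let $T_{s_j}u_j\to U$ locally uniformly. Then $U\in\cM(\Phi_0)$. Moreover, $U\in\cM(\Phi_\kappa)$ whenever $\kappa=2b_n/|b|^2$ with $b\in\R^n\setminus\Omega$, $b\neq0$.
\end{lemma}
\begin{proof}
For $\rho\in(0,1]$ set $\widetilde u_j(x)=u_j(\rho x',x_n)$. Then
\[
\cE_{s_j}(\widetilde u_j)=\rho^{1-n}\int_{\R^n}\big(\rho^2|\xi'|^2+\xi_n^2\big)^{s_j}|\cF u_j|^2\;d\xi\leq\rho^{1-n}\,\cE_{s_j}(u_j).
\]
These functions are supported in $\{x:(\rho x',x_n)\in\Omega\}$, whose boundary is twice differentiable at $0$ with matrix $\rho^2A$. Also,
\[
T^{\rho^2A}_{s_j}\widetilde u_j(y,t)=T^A_{s_j}u_j(\rho y,t)\longrightarrow U(\rho y,t).
\]
The transform of this limit is $\rho^{1-n}\widehat U(\xi/\rho,\lambda)$. By~\eqref{edge}, $\widehat U$ vanishes a.e.\ in $\{\lambda<\xi\cdot\rho e+\frac12A[\rho e]\}$ for $|e|=1$. Since $m_0(v)=\frac12A[v]$, a countable dense set of vectors $v=\rho e$ gives $U\in\cM(\Phi_0)$.

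For the second claim, let $\beta=b/|b|^2$, so that $\kappa=2\beta_n$. Consider the M\"obius map
\[
\psi(x)=\iota(\iota x-\beta)=\frac{x-|x|^2\beta}{N(x)},\qquad N(x)=1-2\beta\cdot x+|\beta|^2|x|^2.
\]
Its pole is $b$, its conformal factor is $1/N$, and $\psi(x)=x+O(|x|^2)$. Let $\widetilde A=A-\kappa I$ and write $\widetilde x=\psi(x)$. A direct expansion gives
\[
N(x)\Big(\widetilde x_n-\frac12\widetilde A[\widetilde x']\Big)=(1-\beta_nx_n)\Big(x_n-\frac12A[x']\Big)+O(|x|^3).
\]
So the boundary of $\psi(\Omega)$ is twice differentiable at $0$ with matrix $\widetilde A$.

Define now $\widetilde u_j\in C^\infty_c(\psi(\Omega))$ by $\widetilde u_j\circ\psi=N^{n/2-s_j}u_j$. By~\eqref{moebius} the energies are unchanged. By Lemma~\ref{lem:compact}, $T^{\widetilde A}_{s_j}\widetilde u_j$ converges locally uniformly along a subsequence to some $\widetilde U$. The function $\Phi_0$ associated with $\widetilde A$ is $\Phi_\kappa-\kappa/2$, so the first claim gives $\widetilde U\in\cM(\Phi_\kappa-\kappa/2)$.

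To identify $\widetilde U$, fix $X=(y,t)\in\R^n_+$ and put $X_j=(y_j,t_j)=s_j\,\psi(X/s_j)$. Then $X_j\to X$ and
\[
t_j\,N(X/s_j)=t-\frac{\kappa|X|^2}{2s_j}.
\]
The powers $N^{s_j}$ cancel, and we find
\[
T^{\widetilde A}_{s_j}\widetilde u_j(X_j)=N(X/s_j)^{n/2}\Big(1-\frac{\kappa|X|^2}{2ts_j}\Big)^{-s_j}\exp\Big(\frac{\widetilde A[y_j]}{2t_j}-\frac{A[y]}{2t}\Big)\,T^A_{s_j}u_j(X).
\]
In the limit,
\[
\widetilde U(X)=\exp\Big(\frac{\kappa|X|^2-\kappa|y|^2}{2t}\Big)U(X)=e^{\kappa t/2}\,U(X).
\]
Thus $U=e^{-\kappa w/2}\,\widetilde U\in\cM(\Phi_\kappa)$.
\end{proof}

\subsection{Identification of the limit}

We combine the above lower semicontinuity with recovery sequences, as in the convergence of Mosco~\cite{mosco}. The recovery sequences are Green functions of inscribed balls.

\begin{theorem}\label{thm:limit}
Let $\Omega\subset\R^n$ be open and bounded, and let $\partial\Omega$ be twice differentiable at $0$ with matrix $A$. Let $\mu$, $\Phi_\mu$, and $\omega_s$ be as in~\eqref{mu}, \eqref{Phi}, and~\eqref{weight}. Then
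\[
\lim_{s\to\infty}\omega_s(X)\,\omega_s(Z)\,G_{s,\Omega}\Big(\frac Xs,\frac Zs\Big)
=\frac{1}{(2\pi)^{n-1}(t+\tau)}\int_{\R^{n-1}}e^{i\xi\cdot(y-z)-(t+\tau)\Phi_\mu(\xi)}\;d\xi,
\]
locally uniformly with respect to $X=(y,t)$ and $Z=(z,\tau)$ in $\R^n_+$.
\end{theorem}
\begin{proof}
Let $s_j\to\infty$. We first record the following property.
\begin{itemize}
\item[($*$)] If $u_j\in\cH^{s_j}_0(\Omega)$ have bounded energies, a subsequence of $T_{s_j}u_j$ converges locally uniformly. If $T_{s_j}u_j\to U$ locally uniformly, then $U\in\cM(\Phi_\mu)$ and $\|U\|^2\leq\liminf_j\cE_{s_j}(u_j)$.
\end{itemize}
For $u_j\in C^\infty_c(\Omega)$ this follows from Lemmas~\ref{lem:compact} and~\ref{lem:improve}, together with~\eqref{mu} and~\eqref{monotone}. In general, we replace $u_j$ by a test function so close to it in $H^{s_j}(\R^n)$ that the energy, and the values of $T_{s_j}u_j$ on $\{|X|\leq j,\ t\geq1/j\}$, change by at most $1/j$.

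Let $Z_j\to Z$ in $\R^n_+$. For large $j$ we have $Z_j/s_j\in\Omega$, and $g_j=\omega_{s_j}(Z_j)\,G_{s_j,\Omega}(\cdot,Z_j/s_j)$ satisfies
\begin{align}\label{represent}
\cE_{s_j}(u,g_j)=T_{s_j}u(Z_j)\qquad\text{for }u\in\cH^{s_j}_0(\Omega).
\end{align}
The functions $u_j=\cE_{s_j}(g_j)^{-1/2}g_j$ have energy one and $T_{s_j}u_j(Z_j)=\cE_{s_j}(g_j)^{1/2}$. By~($*$), no subsequence of these numbers tends to infinity, so $\cE_{s_j}(g_j)\leq C$. Along a subsequence, then, $T_{s_j}g_j\to W\in\cM(\Phi_\mu)$ locally uniformly. Since $s_j$ and $Z_j$ are arbitrary, it is enough to prove that $W=K_{\Phi_\mu}(\cdot,Z)$.

Fix $\kappa>\mu$, $a\in\R^{n-1}$, and $c>0$, and consider the balls $D_s$ from~\eqref{Ds}. Now $q(X)\geq\eps|X|^2$ for some $\eps>0$, so $D_s\cap B_{r(\eps)}\subset\Omega$ by~\eqref{sandwich}. Moreover, $\overline{D_s}$ converges to $\{x_n\geq\frac\kappa2|x|^2\}$. Apart from the origin, this set lies in the open ball $\{x_n>\frac\mu2|x|^2\}\subset\Omega$. Hence $D_s\subset\Omega$ for large $s$.

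For $Y\in\R^n_+$ and large $j$ we may thus define
\[
f_j=\omega_{s_j}(Y)\,G_{s_j,D_{s_j}}(\cdot,Y/s_j)\in\cH^{s_j}_0(D_{s_j})\subset\cH^{s_j}_0(\Omega).
\]
With $\Theta=\Theta_{\kappa,a,c}$ and $F=\Theta(Y)\,\Theta\,S(\cdot,Y)$, Lemma~\ref{lem:round} and~\eqref{represent} give
\[
T_{s_j}f_j\to F,\qquad\cE_{s_j}(f_j)=T_{s_j}f_j(Y)\to\Theta(Y)^2S(Y,Y)=\|F\|^2,\qquad\cE_{s_j}(f_j,g_j)\to F(Z).
\]
Applying~($*$) to $f_j+\alpha g_j$, we get
\[
\|F+\alpha W\|^2\leq\|F\|^2+2\alpha F(Z)+C\alpha^2\qquad\text{for all }\alpha\in\R.
\]
The product $\langle F,W\rangle$ is real, so letting $\alpha\to0$ from both sides yields
\[
\langle F,W\rangle=F(Z)=\big\langle F,K_{\Phi_\mu}(\cdot,Z)\big\rangle.
\]
The functions $S(\cdot,Y)$ span a dense subspace of $\cS$. By Proposition~\ref{prop:span}, the functions $F$ therefore span a dense subspace of $\cM(\Phi_\mu)$, and the proof is complete.
\end{proof}

\section{The maximum principle at large orders}

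\subsection{Near a non-spherical point}

\begin{theorem}\label{thm:sign}
Let $\Omega\subset\R^n$ be open and bounded. Suppose that $\partial\Omega$ is twice differentiable at a point $x_0$ which is not spherical. Then there are $c,s_0>0$ and $X,Z\in\R^n$ such that, for every real $s\geq s_0$, the points $x_s=x_0+X/s$ and $z_s=x_0+Z/s$ belong to $\Omega$ and
\[
G_{s,\Omega}(x_s,z_s)\leq-c\,\sqrt{G_{s,\Omega}(x_s,x_s)\,G_{s,\Omega}(z_s,z_s)}<0.
\]
In particular, \eqref{wmp} fails for every $s\geq s_0$.
\end{theorem}
\begin{proof}
Use the coordinates of Definition~\ref{def:point} and let $K=K_{\Phi_\mu}$. By Proposition~\ref{prop:sign} there are $X,Z\in\R^n_+$ with $K(X,Z)<0$, while $K$ is positive on the diagonal. By Theorem~\ref{thm:limit},
\[
\frac{G_{s,\Omega}(x_s,z_s)}{\sqrt{G_{s,\Omega}(x_s,x_s)\,G_{s,\Omega}(z_s,z_s)}}\ \longrightarrow\ \frac{K(X,Z)}{\sqrt{K(X,X)\,K(Z,Z)}}<0.\qedhere
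\]
\end{proof}

\begin{remark}
The theorem applies as soon as $\partial\Omega$ contains a flat piece with $\Omega$ on one side of it, because there $A=0$ and $\mu>0$. It also applies to a ball from which a nonempty compact set has been removed. In that case the sign changes near every point of the outer sphere, however far it is from the removed set.
\end{remark}

\subsection{Unions of balls}

For two equal balls at a sufficient distance, the next statement is contained in~\cite[Theorem~1.10]{ajs-repr}. Its negative part also follows from~\cite{ajs-maxprinc}. For the positive part we use Moreau's decomposition~\cite{moreau} in each ball separately, as was done for the first eigenfunction of two balls in~\cite[Proposition~5.2]{aj}.

\begin{proposition}\label{prop:balls}
Let $s>0$ and let $\Omega$ be the union of $k\geq2$ balls $D_1,\dots,D_k$ with disjoint closures. Then~\eqref{wmp} holds if and only if $\sin(\pi s)\geq0$.
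\end{proposition}
\begin{proof}
Let $u$ solve~\eqref{problem} with $f\geq0$, and write $u=\sum_iu_i$ with $u_i\in\cH^s_0(D_i)$.

Suppose that $\sin(\pi s)\geq0$. Let $p_i$ be the projection of $u_i$ onto the cone of nonnegative functions in $\cH^s_0(D_i)$, and let $q_i=p_i-u_i$. Then $\cE_s(p_i,q_i)=0$, and $\cE_s(q_i,v)\geq0$ for every $v$ in the cone. By Boggio's formula we may take as $v$ the solution in $D_i$ with any nonnegative datum in $C^\infty_c(D_i)$, and this shows that $q_i\geq0$. Hence $\widetilde u_i=p_i+q_i$ satisfies
\[
\widetilde u_i\geq|u_i|,\qquad\cE_s(\widetilde u_i)=\cE_s(u_i),\qquad\cE_s(\widetilde u_i,\widetilde u_l)\leq\cE_s(u_i,u_l)\quad\text{for }i\neq l,
\]
where the last inequality comes from~\eqref{disjoint}. For $\widetilde u=\sum_i\widetilde u_i$ we get
\[
\frac12\cE_s(\widetilde u)-\int_\Omega f\widetilde u\leq\frac12\cE_s(u)-\int_\Omega fu.
\]
The minimizer is unique, so $u=\widetilde u\geq0$.

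Suppose now that $\sin(\pi s)<0$. Take $f=1$ in $D_1$ and $f=0$ elsewhere, and assume that $u\geq0$. For $i\geq2$, \eqref{disjoint} gives $0=\cE_s(u,u_i)\geq\cE_s(u_i)$. So $u=u_1\neq0$. Testing with a nonnegative $v\in C^\infty_c(D_2)\setminus\{0\}$ leads to the contradiction $0=\cE_s(u_1,v)>0$.
\end{proof}

\subsection{The classification}

\begin{definition}
A bounded open set is \textit{semiconvex} if, near each boundary point and up to a rigid motion, it has the form $\{x_n>\varphi(x')\}$, where $\varphi+C|x'|^2$ is convex for some $C$.
\end{definition}

Bounded open sets which are convex or of class $C^{1,1}$ are semiconvex. A semiconvex set is Lipschitz and satisfies a uniform exterior ball condition. It has finitely many components, and their closures are disjoint. By Alexandrov's theorem~\cite[Theorem~14.25]{villani}, at almost every point a convex function has a second-order expansion and its subdifferential has the corresponding first-order expansion. Thus $\partial\Omega$ is twice differentiable at almost every point with respect to surface measure, and the differential of the inner normal there is $-A$.

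\begin{theorem}\label{thm:class}
Let $\Omega\subset\R^n$, $n\geq2$, be a nonempty semiconvex set. There is $s_0=s_0(\Omega)$ such that, for every real $s\geq s_0$, the weak maximum principle for $\Ds$ holds in $\Omega$ if and only if one of the following is true:
\begin{enumerate}
\item[\it i)] $\Omega$ is a ball;
\item[\it ii)] all components of $\Omega$ are balls and $\sin(\pi s)\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If all components are balls, the statement follows from Boggio's formula and Proposition~\ref{prop:balls}. Suppose that a component $\Omega'$ is not a ball. By Proposition~\ref{prop:rigid} below, $\partial\Omega'$ is twice differentiable at some point which is not spherical. At this point $\Omega$ and $\Omega'$ have the same $A$ and the same $\mu$, because they agree near it and inscribed balls are connected. By Theorem~\ref{thm:sign}, \eqref{wmp} fails in $\Omega$ for all large $s$.
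\end{proof}

\begin{remark}
The dependence of $s_0$ on $\Omega$ cannot be removed: by~\cite{gs}, for each integer $s$ the Green function is positive in all ellipses close enough to a disk. Our method also gives no conclusion for a rough domain which has no twice differentiable boundary points other than spherical ones, such as the union of two overlapping balls.
\end{remark}

\appendix

\section{Domains with only spherical points}

The following is a version of the equality case in the Heintze-Karcher inequality. For smooth domains it follows from the classification of umbilical hypersurfaces. To cover semiconvex domains we combine normal coordinates, as in~\cite{mr}, with the torsion function, as in~\cite{ros}.

\begin{proposition}\label{prop:rigid}
Let $\Omega$ be nonempty, semiconvex, and connected. If almost every point of $\partial\Omega$ is spherical, then $\Omega$ is a ball.
\end{proposition}
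\begin{proof}
Let $r_0$ be the radius in the exterior ball condition. Let $\Sigma$ be the set of the points $z\in\partial\Omega$ which lie on the boundary of a ball contained in $\Omega$. At such a point the interior and exterior balls are tangent, so they determine a unique inner normal $\nu(z)$. Let $D_z$ be the largest interior ball at $z$ and let $R(z)$ be its radius.

On the compact set $\Sigma_k=\{R\geq1/k\}$ the normal is Lipschitz. Indeed, let $r=\min\{r_0,1/k\}$ and $z,\bar z\in\Sigma_k$. Interior and exterior balls are disjoint, so
\[
\big|z-\bar z\pm r\big(\nu(z)+\nu(\bar z)\big)\big|^2\geq4r^2.
\]
Adding the two inequalities gives $r|\nu(z)-\nu(\bar z)|\leq|z-\bar z|$.

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. The map $(z,t)\mapsto z+t\nu(z)$ sends $\{z\in\Sigma,\ 0<t\leq R(z)\}$ onto $\Omega$. For $t<R(z)$, the point $z$ is the only nearest boundary point to $z+t\nu(z)$. On this part the map is therefore injective, with $d=t$ and $\nabla d=\nu(z)$. For almost every $z$ its Jacobian is $\det(I-tA)$, and by assumption $A=I/R(z)$. The area formula on the sets $\Sigma_k\times\R$ gives
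\begin{align}\label{normal}
\int_\Omega g\;dx=\int_\Sigma\int_0^{R(z)}g\big(z+t\nu(z)\big)\,J_z(t)\;dt\;dz,\qquad J_z(t)=\Big(1-\frac t{R(z)}\Big)^{n-1},
\end{align}
for $g\in L^1(\Omega)$, where $dz$ is surface measure.

Let $u\in H^1_0(\Omega)$ solve $-\Delta u=n$. It is positive in $\Omega$ and, by the exterior ball condition, it vanishes continuously on $\partial\Omega$. We test the equation with $d$, use~\eqref{normal}, and integrate by parts in $t$:
\begin{align}\label{torsion}
\int_\Sigma\frac{R(z)^2}{n+1}\;dz=n\int_\Omega d\;dx=\int_\Omega\nabla u\cdot\nabla d\;dx=\int_\Sigma\int_0^{R(z)}u\big(z+t\nu(z)\big)\,|J_z'(t)|\;dt\;dz.
\end{align}
Let $u_z$ be the solution of the same problem in $D_z$. Then $u\geq u_z$ in $D_z$, and $u_z(z+t\nu(z))=R(z)t-t^2/2$. Moreover,
\[
\int_0^{R(z)}\Big(R(z)t-\frac{t^2}2\Big)|J_z'(t)|\;dt=\int_0^{R(z)}\big(R(z)-t\big)J_z(t)\;dt=\frac{R(z)^2}{n+1}.
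\]
Comparing with~\eqref{torsion}, we see that for almost every $z\in\Sigma$ the nonnegative harmonic function $u-u_z$ vanishes at an interior point of $D_z$. For such a $z$ we have $u=u_z$ in $D_z$, and so $u=0$ on $\partial D_z$. Thus $\partial D_z$ does not meet $\Omega$. Since $\Omega$ is connected, $\Omega=D_z$.
\end{proof}

\end{document}
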